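\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sep}{\begin{center}$\ast$\end{center}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Bloom Bounds for Paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

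\begin{abstract}
For every $1<p<\infty$, we find the optimal dependence of the $L^p(\mu)\to L^p(\lambda)$ norms of dyadic paraproducts on the three characteristics $[\mu]_{A_p}$, $[\lambda]_{A_p}$ and $[\nu]_{A_2}$, where $\nu$ is the Bloom weight. The result improves the bound of Fragkiadaki and Holmes Fay, contains the sharp one-weight bound, and answers two of their questions. The same method gives the optimal $L^p(\mu)\to L^q(\lambda)$ bound for $p<q$.
\end{abstract}
\maketitle

Bloom's theorem of 1985 \cite{Bloom} says that, for $\mu,\lambda\in A_p$, the commutator of a function $b$ with the Hilbert transform maps $L^p(\mu)$ into $L^p(\lambda)$ exactly when $b$ lies in the weighted space $BMO(\nu)$, where $\nu:=\mu^{1/p}\lambda^{-1/p}$. Holmes, Lacey and Wick \cite{HLW} carried the theory over to Calder\'on--Zygmund operators. Lerner, Ombrosi and Rivera-R\'ios \cite{LOR} then obtained the constant $([\mu]_{A_p}[\lambda]_{A_p})^{\max(1,1/(p-1))}$, in which neither exponent can be lowered \cite{LLO}. For dyadic paraproducts, Fragkiadaki and Holmes Fay \cite{FH} proved
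\begin{equation}\label{E:FH}
\|\Pi_b:L^p(\mu)\to L^p(\lambda)\|\lesssim \|b\|_{BMO(\nu)}\,[\mu]_{A_p}^{\frac1{p-1}}[\lambda]_{A_p}.
\end{equation}
H\"anninen, Lorist and Sinko \cite{HLS} extended this to $L^p(\mu)\to L^q(\lambda)$, with the constant $[\mu]_{A_p}^{1/(p-1)}[\lambda]_{A_q}$ when $p\le q$, and to a joint class of weights.

Two questions were left open in \cite{FH}. The first is whether \eqref{E:FH} is sharp, which was shown there only for $p=2$ and $\lambda=\mu^{-1}$. The second arises because, for $\mu=\lambda=w$, estimate \eqref{E:FH} is worse than the sharp one-weight bound $[w]_{A_p}^{\max(1,1/(p-1))}$ (see \cite{Bez,Lacey}). It was suggested in \cite{FH} that an optimal bound containing the one-weight case would have to involve $[\nu]_{A_2}$.

We find this optimal bound. The size of $\nu$ enters through
\[
\tau(\nu):=\sqrt{[\nu]_{A_2}\big([\nu]_{A_2}-1\big)},
\]
which vanishes for constant $\nu$ and is comparable to $[\nu]_{A_2}$ when $[\nu]_{A_2}\ge2$. Suppose that
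\[
[\mu]_{A_p}\le M,\qquad [\lambda]_{A_p}\le L,\qquad \tau(\nu)\le\tau,
\]
and write $M':=M^{1/(p-1)}$ and $L':=L^{1/(p-1)}$, so that the constant in \eqref{E:FH} is $M'L$. For $p\ge2$, set
\begin{equation}\label{E:Phi}
\Phi_p(M,L,\tau):=
\begin{cases}
\min(M,L), & \tau\le c_0/\min(M,L),\\[2pt]
L, & c_0/\min(M,L)<\tau\le c_0/L',\\[2pt]
L+\tau^{1/p'}\big(M'L^{1/p}+M^{1/p}L\big), & c_0/\min(M,L')<\tau\le1,\\[2pt]
D^{1/p'}M'L^{1/p}+D^{1/p}M^{1/p}L, & \tau>1,
\end{cases}
\end{equation}
where $D:=\min(M',L,\tau)$ and $c_0=c_0(n,p)$ is a small constant. The four ranges are disjoint and cover all $\tau\ge0$. For $p<2$, set $\Phi_p(M,L,\tau):=\Phi_{p'}(L',M',\tau)$. Theorem \ref{T:main} states that
\[
\|\Pi_b:L^p(\mu)\to L^p(\lambda)\|\lesssim\|b\|_{BMO(\nu)}\,\Phi_p(M,L,\tau),
\]
and that this is optimal for every triple $(M,L,\tau)$. The same is true of the paraproducts $\Pi_b^*$ and $\Gamma_b$. For example,
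\[
\Phi_2(M,M,\tau)\simeq M\sqrt{1+M\min(\tau,M)}.
\]
This is the linear one-weight bound for $\tau\le 1/M$. It passes through $M^{3/2}$ at $\tau=1$, and reaches the quadratic bound \eqref{E:FH} at $\tau=M$.

The theorem answers both questions. As a function of $M$ and $L$ alone, \eqref{E:FH} is sharp for all $p$, but it is attained only when $[\nu]_{A_2}\gtrsim\min(M',L)$. The one-weight bound is indeed recovered through $[\nu]_{A_2}$, but what recovers it is the smallness of $[\nu]_{A_2}-1$. No product of powers of the three characteristics can do so.

For $p<q$, Theorem \ref{T:off} gives the optimal three-parameter bound as well. Here there is a gain even without reference to $\nu$: the constant $M'L$ of \cite{HLS} improves to
\[
M'L\,\max(M',L)^{\frac1q-\frac1p},
\]
and this is sharp. We do not treat the range $q<p$.

As in \cite{FH,HLS}, the upper bounds go through the Bloom sparse operator, which we study in Section \ref{S:sparse}. There are two new ingredients. First, a sparse family on which $\mu^{1-p'}$ and $\lambda$ are nearly proportional has a Carleson constant, with respect to both weights, that is controlled by $[\nu]_{A_2}$. Second, multiplying a weight $w$ by a power of an almost constant $\nu$ can lower its normalized averages by at most a factor $1+\tau[w]_{A_p}$. Section \ref{S:para} contains the results on paraproducts. The extremal weights are built in Appendix \ref{A:example}.

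\section{Setup and Notations}

\subsection{Dyadic Grids and Haar Functions}
We fix a dyadic grid $\cD$ on $\bR^n$. All cubes belong to $\cD$, and all $A_p$ and $BMO$ conditions are dyadic. Functions are real-valued and $(f,g):=\int fg\,dx$. For a weight $w$ we write $w(E):=\int_Ew\,dx$ and
\[
\av{f}_Q:=\frac1{|Q|}\int_Qf\,dx,\qquad \bE^w_Qf:=\frac1{w(Q)}\int_Qfw\,dx .
\]
The $2^n-1$ cancellative Haar functions of $Q$ are denoted by $h_Q^\epsilon$, and $\Delta_Qf:=\sum_\epsilon(f,h_Q^\epsilon)h_Q^\epsilon$. Unless stated otherwise, the constants in $\lesssim$ and $\simeq$ depend only on $n$, $p$ and $q$.

\subsection{Weights}
For $1<t<\infty$, let $[w]_{A_t}:=\sup_Q\av{w}_Q\av{w^{1-t'}}_Q^{t-1}$. H\"older's inequality gives
\begin{equation}\label{E:subset}
w(Q)\le\big(|Q|/|E|\big)^t[w]_{A_t}\,w(E),\qquad E\subset Q,\ |E|>0.
\end{equation}
We will also use that the weighted dyadic maximal operator $f\mapsto\sup_Q(\bE_Q^w|f|)\one_Q$ has norm at most $t'$ on $L^t(w)$, for any weight $w$.

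Throughout, $1<p\le q<\infty$, $\mu\in A_p$ and $\lambda\in A_q$. Put $\mu':=\mu^{1-p'}$, $\lambda':=\lambda^{1-q'}$, and
\[
\kappa:=\frac1p+\frac1{q'}\in[1,2),\qquad \gamma:=\frac{\kappa}{2-\kappa}.
\]
Note that $1/p'+1/q=2-\kappa$. In the case $p=q$ we have $\kappa=\gamma=1$. Following \cite{HLS}, the Bloom weight $\nu$ and the joint characteristic $K$ are defined by
\[
\nu^\kappa:=\mu^{1/p}\lambda^{-1/q},\qquad K_Q:=\av{\nu}_Q^\kappa\av{\mu'}_Q^{1/p'}\av{\lambda}_Q^{1/q},\qquad K:=\sup_QK_Q .
\]
By H\"older's inequality $\av\nu_Q^\kappa\le\av\mu_Q^{1/p}\av{\lambda'}_Q^{1/q'}$, so
\begin{equation}\label{E:K}
K\le[\mu]_{A_p}^{1/p}[\lambda]_{A_q}^{1/q}.
\end{equation}
We also set
\[
V(\nu):=\sup_Q\av\nu_Q^\gamma\av{\nu^{-\gamma}}_Q=[\nu]_{A_{2/\kappa}}^\gamma ,
\]
which is at most $K^{1/(2-\kappa)}$, again by H\"older's inequality. If $p=q$, then $V(\nu)=[\nu]_{A_2}$ and
\[
\tau(\nu)\le[\nu]_{A_2}\le1+\tau(\nu).
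\]

\subsection{Sparse Families}
A collection $\cS\subset\cD$ is \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\cS$, with $|E_Q|\ge|Q|/2$. For a weight $w$, let
\[
\Lambda_w:=\sup_{\cS\text{ sparse}}\ \sup_{R\in\cD}\ \frac1{w(R)}\sum_{Q\in\cS,\,Q\subset R}w(Q).
\]
From \eqref{E:subset} we get
\begin{equation}\label{E:Lambda}
\Lambda_w\le2^t[w]_{A_t}.
\end{equation}
Also, $\Lambda_w$ is at most twice the Fujii--Wilson $A_\infty$ characteristic of $w$.

\subsection{Paraproducts and BMO}
Let
\[
\|b\|_{BMO_\kappa(\nu)}:=\sup_Q\frac1{\nu(Q)^\kappa}\int_Q|b-\av b_Q|\,dx,\qquad BMO(\nu):=BMO_1(\nu).
\]
The three paraproducts are
\begin{gather*}
\Pi_bf:=\sum_Q\av f_Q\Delta_Qb,\qquad \Pi_b^*f:=\sum_Q(\Delta_Qb,\Delta_Qf)\frac{\one_Q}{|Q|},\\
\Gamma_bf:=\sum_Q\sum_{\epsilon\ne\eta}(b,h_Q^\epsilon)(f,h_Q^\eta)\,h_Q^\epsilon h_Q^\eta ,
\end{gather*}
the last one only for $n\ge2$. Here $|Q|^{1/2}h_Q^\epsilon h_Q^\eta$ is again a cancellative Haar function. We write $T_b$ for any one of the three, and $\|T_b\|$ for its norm from $L^p(\mu)$ to $L^q(\lambda)$. The series are understood through the pairing with $g\in L^{q'}(\lambda')$, and Section \ref{Ss:upper} shows that they converge absolutely in this sense.

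The set $\{\Pi_b,\Pi_b^*,\Gamma_b\}$ is closed under taking adjoints. Passing to adjoints replaces $(p,q,\mu,\lambda)$ by $(q',p',\lambda',\mu')$, and leaves $\kappa$, $\nu$ and the operator norm unchanged. If $[\mu]_{A_p}\le M$ and $[\lambda]_{A_q}\le L$, then
\[
[\mu']_{A_{p'}}\le M':=M^{p'-1},\qquad [\lambda']_{A_{q'}}\le L':=L^{q'-1}.
\]
Duality therefore acts on these parameters by
\begin{equation}\label{E:dual}
(M,M',L,L')\longmapsto(L',L,M',M).
\end{equation}

\section{The Bloom Sparse Operator}\label{S:sparse}

\subsection{A Mixed Bound}
For a sparse family $\cS$, consider
\[
\cA_\cS^\nu f:=\sum_{Q\in\cS}\frac{\nu(Q)^\kappa}{|Q|}\av f_Q\one_Q .
\]
When $p=q$ this is the operator of \cite{FH}. The argument there, which combines H\"older's inequality with the maximal theorem, bounds its norm by a multiple of $K\Lambda_{\mu'}^{1/p}\Lambda_\lambda^{1/q'}$. The next estimate is never worse, up to a constant.

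\begin{theorem}\label{T:sparse}
Let $D_0:=\min(\Lambda_{\mu'},\Lambda_\lambda,V(\nu))$. For every sparse family $\cS$,
\[
\|\cA_\cS^\nu:L^p(\mu)\to L^q(\lambda)\|\lesssim K\Big(\Lambda_{\mu'}^{1/q}D_0^{1/q'}+\Lambda_\lambda^{1/p'}D_0^{1/p}\Big).
\]
\end{theorem}

For $\nu\equiv1$ this reduces to the $A_p$--$A_\infty$ bounds of \cite{HL,FaHy}. The proof uses parallel stopping cubes, as in \cite{Hyt,LaLi}, and the device of freezing the local characteristic from \cite{LPR}. Inequality \eqref{E:little} below is a sparse form of Beznosova's Little Lemma \cite{Bez}.

\begin{proof}
We may assume that $\cS$ is finite. Put $\sigma:=\mu'$. By duality it suffices to estimate $(\cA_\cS^\nu(\varphi\sigma),\psi\lambda)$ for $\varphi,\psi\ge0$ with $\|\varphi\|_{L^p(\sigma)}=\|\psi\|_{L^{q'}(\lambda)}=1$. We have
\[
(\cA_\cS^\nu(\varphi\sigma),\psi\lambda)=\sum_{Q\in\cS}K_Q\,(\bE_Q^\sigma\varphi)\,\sigma(Q)^{1/p}\,(\bE_Q^\lambda\psi)\,\lambda(Q)^{1/q'}.
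\]
Discard the vanishing terms, and split $\cS$ into the families on which $2^{-i-1}K<K_Q\le2^{-i}K$, $i\ge0$. As the factors $2^{-i}$ are summable, we may assume that $K_Q$ varies by at most a factor $2$ on $\cS$, and it remains to prove
\begin{equation}\label{E:goal}
\sum_{Q\in\cS}(\bE_Q^\sigma\varphi)\,\sigma(Q)^{1/p}\,(\bE_Q^\lambda\psi)\,\lambda(Q)^{1/q'}\lesssim\Lambda_{\sigma}^{1/q}D_0^{1/q'}+\Lambda_\lambda^{1/p'}D_0^{1/p}.
\end{equation}

\medskip
\noindent\textit{I. Families on which the two weights are proportional.}
Suppose that $\sigma(Q)/\lambda(Q)$ varies by at most a factor $2$ on a subfamily $\cT\subset\cS$. We claim that, for all $R\in\cD$,
\begin{equation}\label{E:pack}
\sum_{Q\in\cT,\,Q\subset R}\sigma(Q)\lesssim D_0\,\sigma(R),\qquad \sum_{Q\in\cT,\,Q\subset R}\lambda(Q)\lesssim D_0\,\lambda(R).
\end{equation}
Let $z_Q:=|Q|\av\nu_Q^{-\gamma}$. H\"older's inequality gives $|E_Q|^{1+\gamma}\le\nu(Q)^\gamma\,\nu^{-\gamma}(E_Q)$, and so $z_Q\le2^{1+\gamma}\nu^{-\gamma}(E_Q)$. The sets $E_Q$ are disjoint, hence
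\begin{equation}\label{E:little}
\sum_{Q\in\cS,\,Q\subset R}z_Q\le2^{1+\gamma}\nu^{-\gamma}(R)\le2^{1+\gamma}V(\nu)\,z_R .
\end{equation}
The definition of $K_Q$ can be rewritten as
\[
\sigma(Q)^{1/p'}\lambda(Q)^{1/q}=K_Q\,z_Q^{2-\kappa}.
\]
Since $1/p'+1/q=2-\kappa$, the three sequences $\sigma(Q)$, $\lambda(Q)$ and $z_Q$ are proportional to one another on $\cT$, up to bounded factors. They satisfy packing conditions with constants $\Lambda_\sigma$, $\Lambda_\lambda$ and $2^{1+\gamma}V(\nu)$, respectively. For $R\in\cT$, each sequence therefore satisfies the best of the three conditions, up to a bounded factor, and this is \eqref{E:pack}. For general $R$, sum over the maximal cubes of $\cT$ contained in $R$.

\medskip
\noindent\textit{II. Principal cubes.}
Define $\cF\subset\cS$ recursively. It contains the maximal cubes of $\cS$ and, with each $F\in\cF$, the maximal $Q\in\cS$ inside $F$ such that $\bE_Q^\sigma\varphi>2\bE_F^\sigma\varphi$. These cubes cover at most half of the $\sigma$-measure of $F$. Define $\cG$ in the same way from $\psi$ and $\lambda$. The maximal theorem gives
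\begin{equation}\label{E:principal}
\sum_{F\in\cF}(\bE_F^\sigma\varphi)^p\sigma(F)\lesssim1,\qquad\sum_{G\in\cG}(\bE_G^\lambda\psi)^{q'}\lambda(G)\lesssim1 .
\end{equation}
For $Q\in\cS$, let $F(Q)$ and $G(Q)$ be the smallest cubes of $\cF$ and $\cG$ that contain $Q$, and put
\[
x_Q:=(\bE_{F(Q)}^\sigma\varphi)^p\,\sigma(Q),\qquad y_Q:=(\bE_{G(Q)}^\lambda\psi)^{q'}\lambda(Q).
\]
The left side of \eqref{E:goal} is at most $4\sum_Qx_Q^{1/p}y_Q^{1/q'}$. By Jensen's inequality and \eqref{E:principal},
\begin{equation}\label{E:xy}
x_Q\le1,\qquad y_Q\le1,\qquad\sum_{Q\in\cS}x_Q\lesssim\Lambda_\sigma,\qquad\sum_{Q\in\cS}y_Q\lesssim\Lambda_\lambda .
\end{equation}
For $j\in\mathbb Z$, consider the cubes $Q\in\cS$ with $2^j\le x_Q/y_Q<2^{j+1}$. Put such a cube in $\cS_j'$ if $F(Q)\subset G(Q)$, and in $\cS_j''$ otherwise.

If $Q\in\cS_j'$ and $F(Q)=F$, then $Q\subset F\subset G(Q)$, so $G(Q)=G(F)$ is determined by $F$. Hence $\sigma(Q)/\lambda(Q)$ varies by at most a factor $2$ on $\{Q\in\cS_j':F(Q)=F\}$. Apply \eqref{E:pack} to this family with $R=F$, and sum over $F$ using \eqref{E:principal}. Arguing symmetrically for $\cS_j''$, we obtain
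\begin{equation}\label{E:level}
\sum_{Q\in\cS_j'}x_Q\lesssim D_0,\qquad\sum_{Q\in\cS_j''}y_Q\lesssim D_0 .
\end{equation}

\medskip
\noindent\textit{III. Summation.}
Since $p\le q$ and $x_Q,y_Q\le1$, we have $y_Q^{1/q'}\le y_Q^{1/p'}$ and $x_Q^{1/p}\le x_Q^{1/q}$. Using the first inequality on $\cS_j'$ and the second on $\cS_j''$, we deduce from \eqref{E:xy} and \eqref{E:level} that
\begin{align*}
\sum_{Q\in\cS_j'}x_Q^{1/p}y_Q^{1/q'}&\lesssim2^{-j/p'}\sum_{Q\in\cS_j'}x_Q\lesssim\min\big(2^{-j/p'}D_0,\ 2^{j/p}\Lambda_\lambda\big),\\
\sum_{Q\in\cS_j''}x_Q^{1/p}y_Q^{1/q'}&\lesssim2^{j/q}\sum_{Q\in\cS_j''}y_Q\lesssim\min\big(2^{j/q}D_0,\ 2^{-j/q'}\Lambda_\sigma\big).
\end{align*}
Both bounds decay geometrically on either side of their peaks, which occur at $2^j\simeq D_0/\Lambda_\lambda$ and $2^j\simeq\Lambda_\sigma/D_0$. Their sums over $j$ are thus $\lesssim\Lambda_\lambda^{1/p'}D_0^{1/p}$ and $\lesssim\Lambda_\sigma^{1/q}D_0^{1/q'}$. This proves \eqref{E:goal}.
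\end{proof}

\subsection{Almost Constant Bloom Weights}
When $p=q$ and $\tau(\nu)$ is small, \eqref{E:K} and \eqref{E:Lambda} can be improved. That $\log\nu$ then has a $BMO$ norm of order $\tau(\nu)$ is known \cite{Korey}, and part \textit{ii} below is a variant of the perturbation argument in \cite{CPP}. The main point is the linear dependence on $\tau W$ in part \textit{i}.

\begin{lemma}\label{L:perturb}
Let $1<t<\infty$ and $a\in\bR$. Suppose that $[w]_{A_t}\le W$ and $\tau(\nu)\le\tau\le1$, and put $v:=w\nu^a$. The following hold, with constants depending only on $n$, $t$ and $a$.
\begin{enumerate}[i.]
\item For every cube $Q$, we have $\av w_Q\av\nu_Q^a\lesssim(1+\tau W)\av v_Q$.
\item There is $c(n,t,a)>0$ such that, if $\tau W\le c(n,t,a)$, then $\av v_Q\lesssim\av w_Q\av\nu_Q^a$ for every cube $Q$, and $\Lambda_v\lesssim W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi:=\log\nu$. For every cube $Q$,
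\begin{equation}\label{E:cosh}
\min_{c\in\bR}\av{\cosh(\phi-c)}_Q=\big(\av\nu_Q\av{\nu^{-1}}_Q\big)^{1/2}.
\end{equation}
Since $x^2\le2(\cosh x-1)$, the variance of $\phi$ on $Q$ is at most $2([\nu]_{A_2}^{1/2}-1)\le[\nu]_{A_2}-1\le\tau^2$. Together with Jensen's inequality and $[\nu]_{A_2}\le2$, this gives
\begin{equation}\label{E:log}
\av{|\phi-\av\phi_Q|}_Q\le\tau,\qquad e^{\av\phi_Q}\le\av\nu_Q\le2e^{\av\phi_Q}.
\end{equation}

Fix $Q$ and construct stopping cubes, starting from $Q$. The stopping children of $R$ are the maximal $R'\subset R$ with $\av{|\phi-\av\phi_R|}_{R'}>2\tau$. They cover at most half of $R$ and satisfy $|\av\phi_{R'}-\av\phi_R|\le2^{n+1}\tau$. On the rest of $R$, $|\phi-\av\phi_R|\le2\tau$ almost everywhere. If $N(x)\ge1$ denotes the number of stopping cubes containing $x$, it follows that
\[
|a|\,|\phi-\av\phi_Q|\le zN\quad\text{a.e. on }Q,\qquad\text{where } z:=2^{n+1}|a|\tau .
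\]
By \eqref{E:subset}, the stopping children of $R$ have total $w$-measure at most $(1-\theta)w(R)$, where $\theta:=2^{-t}/W$. Thus $w(\{N>m\})\le(1-\theta)^mw(Q)$ for all $m\ge0$. In other words, with respect to the probability $w\,dx/w(Q)$ on $Q$, the variable $N$ is stochastically dominated by a geometric variable with parameter $\theta$. Therefore
\[
\bE_Q^we^{-zN}\ge\sum_{m\ge1}\theta(1-\theta)^{m-1}e^{-zm}=\frac{\theta}{\theta+e^z-1}\gtrsim\frac1{1+\tau W}.
\]
As $\av v_Q=\av w_Q\,\bE_Q^w(e^{a\phi})$, this and \eqref{E:log} prove \textit{i}.

If $\tau W$ is small enough that $z\le\theta/2$, the same comparison gives
\[
\bE_Q^we^{zN}\le\frac{\theta}{\theta+e^{-z}-1}\le2,
\]
which proves the first claim in \textit{ii}. For the second, let $\cS$ be sparse and put $\widetilde E_Q:=E_Q\cap\{|\phi-\av\phi_Q|\le4\}$. By \eqref{E:log}, $|\widetilde E_Q|\ge|Q|/4$ and $\nu\simeq\av\nu_Q$ on $\widetilde E_Q$. The first claim and \eqref{E:subset} now give
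\[
v(Q)\lesssim\av\nu_Q^a\,w(Q)\lesssim W\av\nu_Q^a\,w(\widetilde E_Q)\lesssim W\,v(\widetilde E_Q).
\]
Summing over the disjoint sets $\widetilde E_Q$ shows that $\Lambda_v\lesssim W$.
\end{proof}

\section{Paraproducts and Bloom BMO}\label{S:para}

For $p\ge2$, we fix the constant in \eqref{E:Phi} as $c_0:=\min\{1/2,\,c(n,p,-p),\,c(n,p',-p')\}$, using the constants of Lemma \ref{L:perturb}.

\begin{theorem}\label{T:main}
Let $1<p=q<\infty$, and let $T_b$ be $\Pi_b$, $\Pi_b^*$ or, if $n\ge2$, $\Gamma_b$. There is $C=C(n,p)$ such that the following hold for all $M,L\ge1$ and $\tau\ge0$.
\begin{enumerate}[i.]
\item If $[\mu]_{A_p}\le M$, $[\lambda]_{A_p}\le L$ and $\tau(\nu)\le\tau$, then for all $b\in BMO(\nu)$,
\[
\|T_b:L^p(\mu)\to L^p(\lambda)\|\le C\,\Phi_p(M,L,\tau)\,\|b\|_{BMO(\nu)}.
\]
\item There are weights with $[\mu]_{A_p}\le CM$, $[\lambda]_{A_p}\le CL$ and $\tau(\nu)\le C\tau$, and a symbol with $\|b\|_{BMO(\nu)}=1$, such that
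\[
\|T_b:L^p(\mu)\to L^p(\lambda)\|\ge C^{-1}\Phi_p(M,L,\tau).
\]
\end{enumerate}
\end{theorem}

For $p\le q$ and $M,L,V\ge1$, let
\[
\Psi(M,L,V):=M^{1/p}L^{1/q}\Big((M')^{1/q}D^{1/q'}+L^{1/p'}D^{1/p}\Big),\qquad D:=\min(M',L,V).
\]
This expression is invariant under duality, by \eqref{E:dual} and the identity $M^{1/p}=(M')^{1/p'}$. If $p=q$ and $\tau>1$, then $\Phi_p(M,L,\tau)=\Psi(M,L,\tau)$. For $p<q$, there are no separate regimes near constant $\nu$.

\begin{theorem}\label{T:off}
Let $1<p<q<\infty$, and let $T_b$ be as above. There is $C=C(n,p,q)$ such that the following hold for all $M,L,V\ge1$.
\begin{enumerate}[i.]
\item If $[\mu]_{A_p}\le M$, $[\lambda]_{A_q}\le L$ and $V(\nu)\le V$, then for all $b\in BMO_\kappa(\nu)$,
\[
\|T_b:L^p(\mu)\to L^q(\lambda)\|\le C\,\Psi(M,L,V)\,\|b\|_{BMO_\kappa(\nu)}.
\]
\item There are weights with $[\mu]_{A_p}\le CM$, $[\lambda]_{A_q}\le CL$ and $V(\nu)\le CV$, and a symbol with $\|b\|_{BMO_\kappa(\nu)}=1$, such that $\|T_b\|\ge C^{-1}\Psi(M,L,V)$. If $V=1$, one can take $\nu\equiv1$.
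\end{enumerate}
\end{theorem}

Taking $\tau$ or $V$ large, so that $D=\min(M',L)$, we obtain the optimal bound in terms of $\mu$ and $\lambda$ alone.

\begin{corollary}
Let $1<p\le q<\infty$, $[\mu]_{A_p}\le M$ and $[\lambda]_{A_q}\le L$. Then
\[
\|T_b:L^p(\mu)\to L^q(\lambda)\|\lesssim M'L\,\max(M',L)^{\frac1q-\frac1p}\,\|b\|_{BMO_\kappa(\nu)} .
\]
This is sharp for every pair $(M,L)$, in the sense of part \textit{ii} above. In particular, \eqref{E:FH} is sharp for all $1<p<\infty$.
\end{corollary}

\begin{remark}
For $\tau>1$, the gain over \eqref{E:FH} is
\[
\frac{\Phi_p(M,L,\tau)}{M'L}=\Big(\frac DL\Big)^{1/p'}+\Big(\frac D{M'}\Big)^{1/p}.
\]
For $\mu=\lambda=w$, we can take $\tau=0$ and recover the one-weight bound $[w]_{A_p}^{\max(1,1/(p-1))}$. On the other hand, $\Phi_p(M,M,1)\simeq M^{1+1/p}$ for $p\ge2$. Any bound $[\mu]_{A_p}^{\alpha_1}[\lambda]_{A_p}^{\alpha_2}[\nu]_{A_2}^{\alpha_3}$ with $\alpha_i\ge0$ must therefore have $\alpha_1+\alpha_2\ge1+1/p$, and so cannot contain the one-weight bound. The case $p<2$ is dual.
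\end{remark}

\begin{remark}
The jumps in \eqref{E:Phi} are real. For instance, let $p=2$, fix $M$ and let $L\to\infty$. The norms stay below $CM$ when $\tau(\nu)\le c_0/M$, but can be as large as $L/C$ when $\tau(\nu)\le2Cc_0/M$. Theorem \ref{T:main} locates such thresholds only up to a constant factor.
\end{remark}

\subsection{Proof of the Upper Bounds}\label{Ss:upper}
The reduction to sparse operators is known \cite{Lacey,FH,HLS}. We include a short proof of the bilinear version, which covers all three paraproducts at once.

\begin{lemma}\label{L:dom}
Let $b\in BMO_\kappa(\nu)$, let $f,g$ be locally integrable, and let $\cT\subset\cD$ be finite. There is a sparse family $\cS$ such that
\[
\sum_{Q\in\cT}\av{|f|}_Q\|\Delta_Qb\|_2\|\Delta_Qg\|_2\lesssim\|b\|_{BMO_\kappa(\nu)}\,(\cA_\cS^\nu|f|,|g|).
\]
\end{lemma}

\begin{proof}
Start from the maximal cubes of $\cT$. The stopping children of a cube $R$ are the maximal $R'\subset R$ such that $\av{|h|}_{R'}>6\av{|h|}_R$ for at least one $h\in\{f,\,g,\,b-\av b_R\}$. They cover at most half of $R$, so iteration produces a sparse family $\cS$.

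For $R\in\cS$ and $h$ as above, let $\widetilde h$ be obtained from $h\one_R$ by averaging it over each stopping child of $R$. Then $|\widetilde h|\le6\cdot2^n\av{|h|}_R$ almost everywhere. If $R$ is the smallest cube of $\cS$ containing $Q$, then $\Delta_Qh=\Delta_Q\widetilde h$ and $\av{|f|}_Q\le6\av{|f|}_R$. By the Cauchy--Schwarz and Bessel inequalities, the total contribution of these cubes $Q$ is
\[
\lesssim\av{|f|}_R\av{|g|}_R\av{|b-\av b_R|}_R|R|\le\|b\|_{BMO_\kappa(\nu)}\,\nu(R)^\kappa\av{|f|}_R\av{|g|}_R .
\]
Now sum over $R\in\cS$.
\end{proof}

The term corresponding to $Q$ in $(\Pi_bf,g)$ is at most $\av{|f|}_Q\|\Delta_Qb\|_2\|\Delta_Qg\|_2$ in absolute value. The same holds for $(\Gamma_bf,g)$ up to a dimensional factor, because $|(f,h_Q^\eta)|\le|Q|^{1/2}\av{|f|}_Q$. For $\Pi_b^*$, exchange $f$ and $g$, and note that the sparse form is symmetric. Normalize $\|b\|_{BMO_\kappa(\nu)}=1$. Lemma \ref{L:dom} and Theorem \ref{T:sparse} then show that the series converge absolutely and that
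\begin{equation}\label{E:mixed}
\|T_b\|\lesssim K\Big(\Lambda_{\mu'}^{1/q}D_0^{1/q'}+\Lambda_\lambda^{1/p'}D_0^{1/p}\Big).
\end{equation}
By \eqref{E:K} and \eqref{E:Lambda}, we have $K\le M^{1/p}L^{1/q}$, $\Lambda_{\mu'}\lesssim M'$ and $\Lambda_\lambda\lesssim L$. This proves Theorem \ref{T:off}.\textit{i}. It also proves Theorem \ref{T:main}.\textit{i} for $\tau>1$, since then $[\nu]_{A_2}\le2\tau$.

\sep

There remains the case $p=q$ and $\tau\le1$. By duality we may assume that $p\ge2$, so that $M'\le M$ and $L'\le L$. Now $D_0\le2$, and \eqref{E:mixed} becomes
\[
\|T_b\|\lesssim K\big(\Lambda_{\mu'}^{1/p}+\Lambda_\lambda^{1/p'}\big).
\]

\smallskip
\noindent\textit{\underline{Case 1}:} $\tau\le c_0/L'$. Apply Lemma \ref{L:perturb}.\textit{ii} to $\mu'=\lambda'\nu^{-p'}$, with $t=p'$ and $W=L'$. It gives $\Lambda_{\mu'}\lesssim L'$ and $K_Q\lesssim\av{\lambda'}_Q^{1/p'}\av\lambda_Q^{1/p}\le L^{1/p}$. Hence
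\[
\|T_b\|\lesssim L^{1/p}\big((L')^{1/p}+L^{1/p'}\big)=L'+L\le2L .
\]

\smallskip
\noindent\textit{\underline{Case 2}:} $\tau\le c_0/M$. Apply Lemma \ref{L:perturb}.\textit{ii} to $\lambda=\mu\nu^{-p}$, with $t=p$ and $W=M$. It gives $\Lambda_\lambda\lesssim M$ and $K\lesssim M^{1/p}$. Hence $\|T_b\|\lesssim M'+M\le2M$.

Case 1 yields the second line of \eqref{E:Phi}. The first line follows from Case 1 if $L\le M$, and from Case 2 otherwise.

\smallskip
\noindent\textit{\underline{Case 3}:} $c_0/\min(M,L')<\tau\le1$. Apply Lemma \ref{L:perturb}.\textit{i} to $\lambda'=\mu'\nu^{p'}$, with $t=p'$ and $W=M'$. It gives $K\lesssim(1+\tau M')^{1/p'}L^{1/p}$, and so
\[
\|T_b\|\lesssim L+(M'L)^{1/p}+\tau^{1/p'}\big(M'L^{1/p}+M^{1/p}L\big).
\]
If $\tau M'\ge1$, then $(M'L)^{1/p}\le\tau^{1/p'}M'L^{1/p}$. Otherwise $M'<1/\tau\lesssim L'\le L^{p-1}$, and $(M'L)^{1/p}\lesssim L$. In both situations the term $(M'L)^{1/p}$ can be dropped, which gives the third line of \eqref{E:Phi}. \qed

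\subsection{Proof of Sharpness}
All the lower bounds come from one family of examples, constructed in Appendix \ref{A:example}.

\begin{prop}\label{P:example}
Let $1<p\le q<\infty$, and suppose that
\[
0<\delta\le\omega,\qquad s\ge0,\qquad\delta+\omega+\kappa s=2-\kappa,\qquad\xi,\rho\in(0,1],\qquad0\le u\le\frac1{4p'} .
\]
Put $A:=\kappa-1+\xi+u$ and $B:=\kappa-1+\delta+s$. There are weights $\mu,\lambda$ with
\[
[\mu]_{A_p}\lesssim\frac1A+\Big(1+\frac\rho A\Big)\delta^{1-p},\qquad[\lambda]_{A_q}\lesssim\frac1\xi+\Big(1+\frac\rho\xi\Big)\frac{B^{1-q}}{\omega},\qquad V(\nu)\lesssim\frac1\omega,
\]
and a symbol with $\|b\|_{BMO_\kappa(\nu)}=1$, such that each of the paraproducts satisfies
\[
\|T_b\|\gtrsim\frac{1}{\delta^{2-\kappa}\,\omega}\Big(1+\frac\rho\xi\Big)^{1/q}.
\]
If $s=u=0$, then $\nu\equiv1$. If $p=q$ and $s\le1/2$, then $\tau(\nu)\lesssim s+u$.
\end{prop}

Each example has a \emph{dual example}, obtained by applying the proposition with the exponents $(q',p')$ and the parameters \eqref{E:dual}, and then taking adjoints. When the desired lower bound is a sum, it suffices to attain each of its terms by some example.

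\medskip
\noindent\textit{I. The bound $\Psi$.} With $D=\min(M',L,V)$, choose
\[
\delta=\frac{2-\kappa}{2M'},\qquad\omega=\frac{2-\kappa}{2D},\qquad\xi=\frac DL,\qquad\rho=1,\qquad u=\frac1{4p'},
\]
and let $s\ge0$ be determined by the constraint. Then $A\simeq1$. Also $B\simeq1$, because $\kappa B\ge1-\omega\ge1/2$. We obtain $[\mu]_{A_p}\lesssim M$, $[\lambda]_{A_q}\lesssim L$, $V(\nu)\lesssim D$, and
\[
\|T_b\|\gtrsim(M')^{2-\kappa}D\,(L/D)^{1/q}=M^{1/p}L^{1/q}(M')^{1/q}D^{1/q'}.
\]
This is the first term of $\Psi$, and the dual example gives the second.

If $p<q$ and $V=1$, keep $\delta$, $\xi$ and $\rho$, but take $s=u=0$ and $\omega=2-\kappa-\delta$. Then $\nu\equiv1$, $\omega\simeq1$ and $A,B\ge\kappa-1>0$, so the same estimates hold. This proves Theorem \ref{T:off}.\textit{ii}.

If $p=q$ and $\tau>1$, use the first choice with $V=\tau$. Since $\tau(\nu)\le V(\nu)\lesssim\tau$, this proves Theorem \ref{T:main}.\textit{ii} in that range.

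\medskip
\noindent\textit{II. The third line of \eqref{E:Phi}.} Let $p=q$ be any exponent, and assume that $1/\min(M,L')\lesssim\tau\le1$. This condition is invariant under \eqref{E:dual}. Choose
\[
\delta=\frac1{4M'},\quad s=\frac\tau4,\quad\omega=1-\delta-s,\quad\xi=\frac1L,\quad\rho=\min(\tau,\tau^{p-1}),\quad u=\frac\tau{4p'} .
\]
Then $\omega\ge1/2$ and $A,B\gtrsim\tau$. Therefore
\[
[\mu]_{A_p}\lesssim\tau^{-1}+M\lesssim M,\qquad[\lambda]_{A_p}\lesssim L+(1+\rho L)\tau^{1-p}\lesssim L,\qquad\tau(\nu)\lesssim\tau,
\]
while $\|T_b\|\gtrsim M'(1+\rho L)^{1/p}$.

For $p\ge2$ we have $\rho=\tau^{p-1}$, and the lower bound is at least $\tau^{1/p'}M'L^{1/p}$. The dual example uses the exponent $p'\le2$, for which $\rho=\tau$. It gives
\[
\|T_b\|\gtrsim L(1+\tau M')^{1/p'}\gtrsim L+\tau^{1/p'}M^{1/p}L .
\]

\medskip
\noindent\textit{III. The first two lines of \eqref{E:Phi}.} Take $\xi=\rho=1$, $u=0$, $\delta,s\le1/4$ and $\omega=1-\delta-s$. Applying the proposition with the exponent $p'$ and taking adjoints, we get
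\[
[\lambda]_{A_p}\lesssim\frac1\delta,\qquad[\mu]_{A_p}\lesssim\frac1{\delta+s},\qquad\tau(\nu)\lesssim s,\qquad\|T_b\|\gtrsim\frac1\delta .
\]
For the first line, choose $s=0$ and $1/\delta=4\min(M,L)$. For the second, choose $s=\tau/4$ and $1/\delta=4L$, and note that $1/\tau\lesssim M$ in this range.

This proves Theorem \ref{T:main}.\textit{ii} for $p\ge2$, and the case $p<2$ follows by duality. \qed

\appendix
\section{Proof of Proposition \ref{P:example}}\label{A:example}

Power weights have been the standard test for sharpness since \cite{Buckley}, and symbols carried by a chain of cubes are used in the one-weight setting in \cite{Chung}. Here $\mu'$ will be a dyadic power weight along a main chain, while $\lambda$ will have an additional singularity at every scale of that chain.

\medskip
\noindent\textit{I. A two-parameter family of weights.}
Let $r:=2^{-n}$. Fix cubes $Q_0\supset Q_1\supset\cdots$ with $|Q_k|=r^k$, and put $R_k:=Q_k\setminus Q_{k+1}$. Choose an integer $J\ge0$ with $r^{J+1}<\rho\le r^J$. Inside each $R_k$, fix cubes $P_{k,0}\supset P_{k,1}\supset\cdots$ with $|P_{k,j}|=r^{k+1+J+j}$. The ratio $\rho_0:=|P_{k,0}|/|R_k|$ does not depend on $k$, and $\rho_0\simeq\rho$.

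For $\alpha,\beta<1$, define almost everywhere
\[
w(\alpha,\beta):=
\begin{cases}
r^{-\alpha k-\beta j}&\text{on }P_{k,j}\setminus P_{k,j+1},\\
r^{-\alpha k}&\text{on }R_k\setminus P_{k,0},\\
1&\text{outside }Q_0 .
\end{cases}
\]
Multiplying these weights, or raising them to powers, acts linearly on $(\alpha,\beta)$. All the exponents below are bounded from below in terms of $p$ and $q$. In this range,
\[
G(\alpha):=(1-r)\sum_{i\ge0}r^{i(1-\alpha)}\simeq\frac1{1-\alpha},\qquad H(\beta):=1-\rho_0+\rho_0G(\beta)\simeq1+\frac\rho{1-\beta},
\]
and both quantities are $\gtrsim1$. For $w=w(\alpha,\beta)$, summing geometric series gives
\begin{equation}\label{E:avg}
\av w_{P_{k,j}}=r^{-\alpha k-\beta j}G(\beta),\qquad\frac{w(R_k)}{|R_k|}=r^{-\alpha k}H(\beta),\qquad\av w_{Q_k}=r^{-\alpha k}G(\alpha)H(\beta).
\end{equation}
If $P_{k,0}\subset Q\subset R_k$, then $\av w_Q$ is $r^{-\alpha k}$ times a convex combination of $1$ and $G(\beta)$. If $Q\supset Q_0$, then $\av w_Q$ is a convex combination of $1$ and $G(\alpha)H(\beta)$. On every other dyadic cube, $w$ is constant. Consequently, if $w^{1-t'}=w(\alpha^*,\beta^*)$ with $\alpha^*,\beta^*<1$, then
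\begin{equation}\label{E:char}
[w]_{A_t}\lesssim G(\beta)G(\beta^*)^{t-1}+G(\alpha)H(\beta)\big(G(\alpha^*)H(\beta^*)\big)^{t-1}.
\end{equation}

\medskip
\noindent\textit{II. The weights $\mu$, $\lambda$ and $\nu$.}
Put
\[
\beta:=p'\Big(\kappa u-\frac{1-\xi}q\Big)\le\frac12,\qquad\zeta:=q\Big(\omega+\frac\delta p\Big)\simeq\omega,
\]
and define
\[
\mu':=w(1-\delta,\ \beta),\qquad\lambda:=w(1-\zeta,\ 1-\xi),\qquad\nu:=w(-s,\ -u).
\]
The constraint $\delta+\omega+\kappa s=2-\kappa$ and the choice of $\beta$ give $\nu^\kappa(\mu')^{1/p'}\lambda^{1/q}=1$. So $\nu$ is the Bloom weight of $\mu:=(\mu')^{1-p}$ and $\lambda$. The dual weights are
\begin{align*}
\mu&=w\big(-(p-1)(1-\delta),\ 1-A_1\big),&A_1&:=p(\kappa-1)+\tfrac pq\,\xi+p\kappa u\simeq A,\\
\lambda'&=w\big(1-B_1,\ -(q'-1)(1-\xi)\big),&B_1&:=q'\big(\kappa-1+\tfrac\delta{p'}+\kappa s\big)\simeq B,\\
\nu^{-\gamma}&=w(\gamma s,\ \gamma u),&1-\gamma s&=\tfrac{\delta+\omega}{2-\kappa}\simeq\omega .
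\end{align*}
Moreover $\gamma u\le1/2$, because $\gamma\le2p'$. Applying \eqref{E:char} with $t=p$, $t=q$ and $t=2/\kappa$ gives the stated bounds for $[\mu]_{A_p}$, $[\lambda]_{A_q}$ and $V(\nu)$.

Clearly $\nu\equiv1$ if $s=u=0$. Suppose instead that $p=q$, $s\le1/2$ and $\theta:=2\max(s,u)>0$. Then $\theta\le1$ and $\nu=v^\theta$, where $v:=w(-s/\theta,-u/\theta)$ has $[v]_{A_2}\lesssim1$ by \eqref{E:char}. The identity \eqref{E:cosh} holds for any $A_2$ weight, and $\cosh(\theta x)-1\le\theta^2(\cosh x-1)$. Hence
\[
[\nu]_{A_2}^{1/2}-1\le\theta^2\big([v]_{A_2}^{1/2}-1\big)\lesssim\theta^2,
\]
and so $\tau(\nu)\lesssim s+u$.

\medskip
\noindent\textit{III. The symbol.}
Fix a signature $\epsilon$, and let $\chi_l:=\pm|Q_l|^{1/2}h_{Q_l}^\epsilon$, with the sign chosen so that $\chi_l=1$ on $Q_{l+1}$. Set
\[
b:=\sum_{l\ge0\text{ even}}b_l\chi_l,\qquad b_l:=r^{l(1-\delta-\omega)} .
\]
Since $b_l|Q_l|=r^{l\kappa(1+s)}$, the series converges in $L^1$, and by \eqref{E:avg},
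\[
\int_{Q_k}|b-\av b_{Q_k}|\,dx\le\sum_{l\ge k}r^{l\kappa(1+s)}\lesssim r^{k\kappa(1+s)}\simeq\nu(Q_k)^\kappa .
\]
If $Q\supset Q_0$, the corresponding integral is $\|b\|_1\lesssim\nu(Q_0)^\kappa\le\nu(Q)^\kappa$. On all other dyadic cubes, $b$ is constant. Thus $0<\|b\|_{BMO_\kappa(\nu)}\lesssim1$, and it suffices to prove the lower bound for this $b$ and then normalize.

\medskip
\noindent\textit{IV. The test function.}
Let $f:=\mu'\one_E$, where $E$ is the union of the sets $R_k$ with $k$ odd. By \eqref{E:avg}, $\mu'(R_k)\simeq r^{k\delta}$. Therefore
\[
\|f\|_{L^p(\mu)}=\mu'(E)^{1/p}\simeq\delta^{-1/p},\qquad b_l\av f_{Q_l}\simeq\delta^{-1}r^{-l\omega}.
\]
For even $l$, both $f\one_{Q_l}$ and $E\cap Q_l$ are carried by $Q_{l+1}$, where every Haar function of $Q_l$ is constant. It follows that, on $R_k$ with $k$ odd,
\[
\Pi_bf=\Pi_b^*f=\sum_{l<k,\ l\text{ even}}b_l\av f_{Q_l},\qquad\Gamma_bf=(2^n-2)\sum_{l<k,\ l\text{ even}}b_l\av f_{Q_l}.
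\]
If in addition $k\ge1/\omega$, then $\gtrsim1/\omega$ of the even indices $l<k$ satisfy $k-l\le1/\omega$. Keeping only these terms, we find that
\[
T_bf\gtrsim(\delta\omega)^{-1}r^{-k\omega}\quad\text{on }R_k .
\]
Finally, $\lambda(R_k)\simeq r^{k\zeta}(1+\rho/\xi)$ and $\zeta-q\omega=q\delta/p$. Since $\delta\le\omega\le1$,
\[
\|T_bf\|_{L^q(\lambda)}^q\gtrsim\frac{1+\rho/\xi}{(\delta\omega)^q}\sum_{k\ge1/\omega,\ k\text{ odd}}r^{kq\delta/p}\gtrsim\frac{1+\rho/\xi}{\delta^{q+1}\omega^q}.
\]
Take the $q$-th root and divide by $\|f\|_{L^p(\mu)}$. As $1+1/q-1/p=2-\kappa$, this gives the required lower bound. \qed

\end{document}
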